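\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\B}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathbf H}
\newcommand{\bN}{\mathbf N}
\newcommand{\bd}{\mathbf d}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
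\newcommand{\UU}[1]{\widetilde{U(#1)}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\aj}{aj}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Conformal blocks for the Weyl vertex algebra]{On conformal blocks and the Verlinde formula for the Weyl vertex algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Verlinde formula predicts the dimensions of spaces of conformal blocks on curves of arbitrary genus. We prove such a formula for the Weyl vertex algebra and its category of weight modules, logarithmic modules included. The coinvariants form a holonomic $D$--module on the Picard variety of the curve, and the Verlinde number is the dimension of its twisted de Rham cohomology. For irreducible modules we identify this space with an exterior power of the twisted cohomology of the curve, and we determine the action of the mapping class group. We also obtain a determinantal formula in higher rank. It contains the dimension of the usual space of conformal blocks for a general line bundle.
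\end{abstract}
\maketitle

\section{Introduction}

The Verlinde formula has two parts. In genus zero it computes fusion rules, and in higher genus it computes the dimensions of spaces of conformal blocks. Both parts are theorems for strongly rational vertex algebras (cf. \cite{H}, \cite{TUY}, \cite{DGT}), and much of the theory has been extended to non-rational $C_2$--cofinite vertex algebras (cf. \cite{GZ}, \cite{McR}). The basic example outside this setting is the Weyl vertex algebra $M$, or $\beta\gamma$ system, whose irreducible weight modules come in continuous families. Its fusion rules were conjectured by D.~Ridout and S.~Wood \cite{RW} and proved by D.~Adamovi\'c and V.~Pedi\'c \cite{AP}. R.~Allen and S.~Wood \cite{AW} then constructed a rigid braided tensor category of weight modules. Correlators on the sphere are studied in \cite{LRR}, and a general approach to the Verlinde formula for fusion rules is given in \cite{Cr}. We should also mention recent work on genus one blocks of quasi-lisse vertex algebras \cite{AvEL} and on modular functors without finiteness assumptions \cite{MW}. As far as we know, the higher genus part of the Verlinde formula has not been proved for $M$. Even its statement needs care, since each handle contributes a sum and an integral over irreducible modules.

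In this paper we formulate and prove the Verlinde formula for $M$ in every genus. We use the category $\cW$ of weight modules of finite length (cf. Subsection \ref{weight}). Its irreducible objects are the spectral flows $\rho_\ell(M)$ and $\rho_\ell(\UU\lambda)$, where $\ell\in\Z$ and $\lambda\in\C\setminus\Z$. For $N\in\cW$ define a Laurent polynomial $[N](y)$, additive on exact sequences, by
\[
[\rho_\ell(M)]=y^{-\ell},\qquad [\rho_\ell(\UU\lambda)]=y^{-\ell}(1+y).
\]
Let $\cW_\lambda$ consist of the modules whose Heisenberg weights lie in $\lambda+\Z$.

Let $C$ be a smooth projective curve of genus $g$ with a set $S=\{p_1,\dots,p_n\}$ of $n\ge1$ marked points, and put $C^\circ=C\setminus S$. Attach a module $N_i\in\cW_{\lambda_i}$ to $p_i$. The vertex algebra $M$ can be twisted by a line bundle on $C$. The resulting spaces of coinvariants form a sheaf over the moduli of line bundles, and the Heisenberg field gives it a projective connection. As in \cite{AP}, we tensor $M$ with the Clifford vertex algebra $F$. This multiplies each space by a line and makes the connection flat.

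By a \emph{holonomy} we mean a rank one local system $\chi$ on $C^\circ$ with monodromy $e^{-2\pi i\lambda_i}$ around $p_i$. Holonomies exist if and only if $\sum\lambda_i\in\Z$; otherwise all coinvariants vanish. A holonomy turns the sheaf of coinvariants into a $D$--module $\cV^d_\chi$ on $\Pic^d(C)$ (cf. Section \ref{connection}). We set
\[
\B^d=H^g_{dR}(\Pic^d(C),\cV^d_\chi).
\]
We call $(N_1,\dots,N_n;\chi)$ \emph{admissible} if $\chi$ is non-trivial or if some $N_i$ is tilting (Definition \ref{tilting}). The projective modules of \cite{AW} are tilting. We prove the following Verlinde formula:

\begin{theorem}\label{main}
Assume that $(N_1,\dots,N_n;\chi)$ is admissible. Then $\cV^d_\chi$ has no de Rham cohomology outside degree $g$, and
\begin{equation}\label{verlinde}
\sum_{d\in\Z}\dim\B^d\;y^d=(1+y)^{2g-2}\prod_{i=1}^n[N_i](y).
\end{equation}
On admissible data, $\B^d$ is an exact functor of each $N_i$.
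\end{theorem}

Up to normalization, $(1+y)^{-1}$ is the modular $S$--kernel $S_0$ of the vacuum found in \cite{RW}, and $[N](y)$ is the ratio $S_N/S_0$. So the right side of (\ref{verlinde}) is Verlinde's expression $S_0^{2-2g}\prod_i S_{N_i}/S_0$. For $g=0$ the space $\B^d$ is the usual space of coinvariants, and the case $n=3$ gives the fusion rules of \cite{AP} (cf. Remark \ref{three}).

We also determine the spaces themselves, together with their monodromy.

\begin{theorem}\label{exterior}
Assume that $\chi$ is non-trivial.
\begin{itemize}
\item[(1)] Let $N_i=\rho_{\ell_i}(\UU{\lambda_i})$ with $\lambda_i\notin\Z$ for $p_i$ in a subset $S_0\subset S$, and $N_i=\rho_{\ell_i}(M)$ for the other points. Put $\ell=\sum\ell_i$. Then
\[
\B^d\cong\ext^{d+\ell}H^1(C\setminus S_0,\chi).
\]
\item[(2)] Let $N_i=\UU{\lambda_i}$ with $\lambda_i\notin\Z$ for all $i$. When the pointed curve varies and the monodromy of $\chi$ is kept fixed, this isomorphism takes the connection defined by the Virasoro field to the Gauss--Manin connection.
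\end{itemize}
\end{theorem}

As consequences, the spaces $\B^d$ satisfy factorization, and the graded trace of a mapping class is the Reidemeister torsion of its mapping torus (Corollaries \ref{factorization} and \ref{torsion}).

In higher rank one may integrate over some of the line bundles and keep the others fixed. Attach to $p_i$ the $M^{\otimes r}$--module $N_{i1}\otimes\dots\otimes N_{ir}$, with $N_{ij}\in\cW_{\lambda_{ij}}$, and choose holonomies $\chi_1,\dots,\chi_r$. For $\bd\in\Z^r$ the sheaf of coinvariants is the external product $\cV^{\bd}=\boxtimes_j\cV^{d_j}_{\chi_j}$. An integer $s\times r$ matrix $Q$ of rank $s$ defines a map
\[
Q:\prod_{j=1}^r\Pic^{d_j}(C)\to\prod_{b=1}^s\Pic^{(Q\bd)_b}(C),\qquad (L_j)_j\mapsto\Big(\bigotimes_jL_j^{Q_{bj}}\Big)_b .
\]

\begin{theorem}\label{higher}
Assume that for each $j$ one of $N_{1j},\dots,N_{nj}$ is tilting. Then the direct image $Q_+\cV^{\bd}$ is concentrated in degree zero, and its generic rank $R_{\bd}$ is given by
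\[
\sum_{\bd}R_{\bd}\,y^{\bd}=\det\Big(Q\,\diag\Big(\frac{y_j}{(1+y_j)^2}\Big)Q^{T}\Big)^{g}\;\prod_{j=1}^r\Big((1+y_j)^{2g-2}\prod_{i=1}^n[N_{ij}](y_j)\Big).
\]
\end{theorem}

For $r=1$ and $Q=(1)$ this computes the usual conformal blocks for a general line bundle. With the irreducible modules $N_i=\UU{\lambda_i}$ their dimensions add up to $2^{n-2}$ in every genus, whereas the Verlinde number is $2^{2g-2+n}$. So in positive genus the usual conformal blocks do not obey the Verlinde formula, and the whole $D$--module is needed.

The proof has two steps. We first show that the sheaf of coinvariants, with its connection, is a direct image from a finite-dimensional space of sections. We then pass from sections to their divisors. This gives an exact functor from weight modules to $D$--modules on a symmetric power of $C$, where the cohomology can be computed.

Several of the ideas come from earlier work. Modules for $M$ are viewed as $D$--modules on a loop space in \cite{BD} and \cite{HR}. D.~Gaiotto \cite{Ga} proposed, on physical grounds, to study $\beta\gamma$ conformal blocks as $D$--modules on moduli of bundles and to relate them to three-dimensional gauge theory. Direct images from spaces of sections are the period sheaves of \cite{BZSV}, and exterior powers of $H^1$ arise from them by Deligne's geometric class field theory (cf. \cite{La}). Our sheaves on symmetric powers are analogous to those of \cite{BFS}, and the proof of Proposition \ref{radon} adapts the standard argument for the Radon transform \cite{Br}. Expressions like the one in Theorem \ref{higher} occur in physics as twisted indices (cf. \cite{BFK}). The link between $gl(1|1)$ and torsion goes back to L.~Rozansky and H.~Saleur \cite{RS}; see \cite{GY} for the quantum group side.

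The following related problems are not solved here:
\begin{itemize}
\item Compare the factorization isomorphism of Corollary \ref{factorization}, which we construct topologically, with the sewing of correlation functions.
\item Prove the analogue of Theorem \ref{main} for weight modules of affine $sl(2)$ at admissible levels.
\end{itemize}

\section{$D$--modules and local systems}

In this section we recall the geometric results which we need. Details can be found in \cite{HTT}, \cite{Se} and \cite{La}.

\subsection{$D$--modules}
We work with regular holonomic $D$--modules on smooth complex varieties. We write $f^*$ for the inverse image of $\cO$--modules, $Lf^*$ for its derived functor, $f_+$ for the direct image and $\DD$ for duality. The direct image to a point has cohomology $\HH^k(Z,\cN)=H^{k+\dim Z}_{dR}(Z,\cN)$. Regular connections are identified with their local systems of horizontal sections. Thus the connection $\cO_\lambda=x^\lambda\C[x,x^{-1}]$ on $\C^\times$ has monodromy $e^{-2\pi i\lambda}$. We use the following standard facts.
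\begin{itemize}
\item[(D1)] The functor $f^\dagger=Lf^*[\dim(\text{source})-\dim(\text{target})]$ satisfies base change with direct images, and the projection formula holds. Duality commutes with $f_+$ for proper $f$, and with $f^*$ for smooth $f$.
\item[(D2)] If $f$ is affine, then $H^kf_+\cN=0$ for $k>0$. If $f$ is also smooth, then $H^0f_+\cN$ is the top relative de Rham cohomology of $\cN$. A vector field on the base acts on it by the Lie derivative along any lift.
\item[(D3)] If $f$ is a torsor under a connected linear algebraic group, then $f^*$ is an equivalence onto the equivariant modules. These form a full subcategory closed under subquotients.
\end{itemize}

Let $H=\prod_{i=1}^n(\C[t_i]/t_i^{2m})^\times$. For $\lambda\in\C^n$, let $\cO_\lambda$ also denote the pull-back of $\boxtimes_i\cO_{\lambda_i}$ under $h\mapsto(h_i(0))_i$. A $D$--module $\cN$ on an $H$--variety is \emph{$\lambda$--equivariant} if its pull-back under the action map is isomorphic to $\cO_\lambda\boxtimes\cN$. On an affine variety this holds if the vector fields of the unipotent radical act locally nilpotently, and the vector field of the $i$--th factor $\C^\times$ acts semisimply with eigenvalues in $\lambda_i+\Z$. The dual of a $\lambda$--equivariant module is $(-\lambda)$--equivariant.

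\subsection{Local systems on curves}\label{cft}
Let $J=\bigsqcup_dJ^d$ be the generalized Jacobian. It classifies line bundles on $C$ with a basis vector $\tau_i$ in the fibre at each $p_i$. An effective divisor $D$ on $C^\circ$ defines a point $\aj(D)\in J$, namely $\cO(D)$ with the values of its canonical section. The map $\aj:C^\circ\to J^1$ is an isomorphism on $H_1$. It sends a small loop around $p_i$ to the class of the loop which rotates $\tau_i$ once.

Hence a rank one local system $\chi$ on $C^\circ$ is the pull-back of a unique multiplicative local system $\cK_\chi$ on $J$. The pull-back of $\cK_\chi$ to the symmetric power $(C^\circ)^{(d)}$ is the rank one local system $\chi^{(d)}$ obtained from $\chi^{\boxtimes d}$ by descent.

Let $\Sigma=C\setminus S_0$, where $S_0\subset S$, and assume that $\chi$ extends to $\Sigma$. The K\"unneth formula identifies $H^*(\Sigma^{(d)},\chi^{(d)})$ with the graded symmetric power of $H^*(\Sigma,\chi)$. Therefore
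\begin{equation}\label{euler}
\sum_{d\ge0}\sum_k(-1)^k\dim\HH^k(\Sigma^{(d)},\chi^{(d)})\,y^d=(1+y)^{2g-2+|S_0|}.
\end{equation}
If $\chi$ is non-trivial, then $H^0(\Sigma,\chi)=H^2(\Sigma,\chi)=0$, and so
\begin{equation}\label{wedge}
\HH^0(\Sigma^{(d)},\chi^{(d)})=\ext^dH^1(\Sigma,\chi),\qquad \HH^k(\Sigma^{(d)},\chi^{(d)})=0\quad(k\ne0).
\end{equation}

\section{The Weyl vertex algebra}

\subsection{The Weyl vertex algebra}
We follow the conventions of \cite{AP}. The vertex algebra $M$ is generated by the fields $a(z)=\sum a(k)z^{-k-1}$ and $a^*(z)=\sum a^*(k)z^{-k}$. It will be convenient to write
\[
x_k=a^*(-k),\qquad \partial_k=a(k),\qquad [\partial_k,x_l]=\delta_{k,l},
\]
and to regard the $x_k$ as the coefficients of a Laurent series $\sum x_kt^k$. The vacuum is killed by $\partial_k$ for $k\ge0$ and by $x_k$ for $k<0$. An $M$--module is a module for these operators in which every vector is killed by $\partial_k$ and $x_{-k}$ for $k\gg0$. The Heisenberg field, of level $-1$, and the Virasoro field, of central charge $2$, have modes
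\[
\beta(k)=\sum_l:\!x_l\partial_{l+k}\!:,\qquad L(k)=\sum_ll:\!x_l\partial_{l+k}\!:.
\]
The spectral flow $\rho_\ell(N)$ is the space $N$ on which $x_k,\partial_k$ act as $x_{k+\ell},\partial_{k+\ell}$.

\subsection{Weight modules}\label{weight}
Let $A_1$ be the algebra generated by $x_0,\partial_0$. For an $A_1$--module $U$, let $\widetilde U$ be the $M$--module induced from $U$, where $\partial_k$ and $x_{-k}$ act on $U$ by zero for $k\ge1$. Thus $M=\widetilde{\C[x_0]}$. For $\lambda\in\C$ put $U(\lambda)=x_0^\lambda\C[x_0,x_0^{-1}]$ and $U'(\lambda)=\DD U(-\lambda)$. For $\lambda\notin\Z$ we have $U'(\lambda)\cong U(\lambda)$, and $\UU\lambda$ is irreducible. For $\lambda\in\Z$ we have $U'(\lambda)\cong A_1/A_1x_0\partial_0$.

Let $\cW$ be the category of $M$--modules of finite length on which $\beta(0)$ is semisimple, and whose composition factors are of the form $\rho_\ell(M)$ or $\rho_\ell(\UU\lambda)$ with $\lambda\notin\Z$. We do not require $L(0)$ to be semisimple. The category $\cW$ is the direct sum of the subcategories $\cW_\lambda$, $\lambda\in\C/\Z$, on which $\beta(0)$ has eigenvalues in $\lambda+\Z$.

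\begin{definition}\label{tilting}
The modules $\rho_\ell(\UU\lambda)$, $\lambda\in\C$, are called standard, and the modules $\rho_\ell(\widetilde{U'(\lambda)})$ are called costandard. A module in $\cW$ is {\bf tilting} if it has a filtration with standard quotients and a filtration with costandard quotients.
\end{definition}

For $\lambda\notin\Z$ every module in $\cW_\lambda$ is tilting. The logarithmic projective modules in $\cW_0$ constructed in \cite{AW} are also tilting; we do not use this fact in the proofs.

\subsection{Weight modules as $D$--modules}
For $m\ge1$ let $X_1=t^{-m}\C[[t]]/t^m\C[[t]]$, with coordinates $x_k$, $-m\le k<m$. The group $(\C[t]/t^{2m})^\times$ acts on $X_1$ by multiplication. For an $M$--module $N$, the space
\[
N^{(m)}=\{v\in N\mid \partial_kv=0\ (k\ge m),\ \ x_kv=0\ (k<-m)\}
\]
is a $D$--module on $X_1$.

\begin{lemma}\label{local}
Assume that $N\in\cW_\lambda$ and that $m$ is large.
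\begin{itemize}
\item[(1)] We have $N=\C[x_k,\partial_l\mid k\ge m,\ l<-m]\otimes N^{(m)}$, and the functor $(\cdot)^{(m)}$ is exact on subquotients of $N$.
\item[(2)] For $|\ell|<m$, the module $\rho_\ell(M)^{(m)}$ is the direct image of $\cO$ from the subspace $\{x_k=0,\ k<-\ell\}$. The module $\rho_\ell(\UU\lambda)^{(m)}$ is the direct image of $\cO_\lambda$, in the variable $x_{-\ell}$, from the open part $x_{-\ell}\neq0$ of this subspace. Duality fixes the former, and exchanges standard and costandard modules, replacing $\lambda$ by $-\lambda$.
\item[(3)] $N^{(m)}$ is regular holonomic and $\lambda$--equivariant.
\end{itemize}
\end{lemma}

\begin{proof}
For large $m$ the space $N^{(m)}$ generates $N$, and $|\ell|<m$ for all composition factors. The operators $\partial_k$ ($k\ge m$) and $x_k$ ($k<-m$) then act locally nilpotently on all subquotients of $N$. So (1) is the Stone--von Neumann (or Kashiwara) lemma for the pairs $x_k,\partial_k$ with $k\notin[-m,m)$. Assertion (2) follows from
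\[
\rho_\ell(\widetilde U)^{(m)}=\C[\partial_k\mid -m\le k<-\ell]\otimes U\otimes\C[x_k\mid-\ell<k<m],
\]
where $U$ is taken in the variable $x_{-\ell}$. The first and last factors are self-dual.

By (1) and (2), $N^{(m)}$ is regular holonomic. For $k\ge0$, the operator $\beta(k)$ acts on $N^{(m)}$ as the linear vector field given by multiplication by $t^k$, plus the constant $m$ when $k=0$. For $k\ge1$ it is unchanged by spectral flow, and it lowers the $L(0)$--grading of $M$ and of $\UU\lambda$. Hence it is locally nilpotent on each composition factor, and therefore on $N$. This proves (3).
\end{proof}

From now on we put $X=X_1^n$ and
\[
\cN=N_1^{(m)}\boxtimes\dots\boxtimes N_n^{(m)}.
\]
This is a $\lambda$--equivariant $D$--module on $X$, where $\lambda=(\lambda_1,\dots,\lambda_n)$.

\section{The vertex algebra $M\otimes F$ and the construction of the connection}\label{connection}

In this section we define the sheaf of coinvariants and its connection. We then realize it as a direct image.

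\subsection{Quadratic operators}
The Clifford vertex algebra $F$ is generated by the odd fields $\psi(z)=\sum\theta_kz^k$ and $\psi^*(z)=\sum\iota_kz^{-k-1}$, with $[\iota_k,\theta_l]_+=\delta_{k,l}$. Its vacuum is killed by $\iota_k$ for $k\ge0$ and by $\theta_k$ for $k<0$. One should think of $\theta_k$ as $dx_k$ and of $\iota_k$ as contraction (cf. \cite{MSV}). Put $\bN=\bigotimes_i(N_i\otimes F)$.

Let $R$ be the ring of functions on a smooth affine variety $B$, and let
\[
\K=\bigoplus_iR((t_i)),\qquad \K_m=\bigoplus_it_i^mR[[t_i]],\qquad \K^*=\bigoplus_iR((t_i))\,dt_i .
\]
The residue pairing identifies $\K^*$ with the $R$--linear functionals on $\K$ which kill some $\K_m$. Denote the monomials $t_i^k$ by $e_\alpha$, and the coefficient functionals by $e_\alpha^*$. For $v\in\K$ and $\phi\in\K^*$ we have operators $\partial_v,\iota_v,x_\phi,\theta_\phi$ on $R\otimes\bN$, with
\[
[\partial_v,x_\phi]=[\iota_v,\theta_\phi]_+=\phi(v).
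\]
Together with $R$ they span a Lie superalgebra $\fh$. The vectors of $\bN$ killed by all these operators with $v\in\K_m$ and $\phi\in\K_{-m}^\perp$ form the space
\[
\bN^{(m)}=\cN\otimes\ext X^*
\]
of differential forms on $X$ with coefficients in $\cN$.

The bosonic and fermionic commutators cancel in the identity
\begin{equation}\label{order}
b(\phi,v):=x_\phi\partial_v+\theta_\phi\iota_v=\partial_vx_\phi-\iota_v\theta_\phi .
\end{equation}
Hence $b(\phi,v)$ kills $\bN^{(m)}$ whenever $v\in\K_m$ or $\phi\in\K_{-m}^\perp$. For an $R$--linear endomorphism $A$ of $\K$ which is continuous in the $t$--adic topology, define
\[
\widehat A=\sum_{\alpha,\alpha'}e_{\alpha'}^*(Ae_\alpha)\,b(e^*_\alpha,e_{\alpha'})
=\sum_\alpha b(e_\alpha^*,Ae_\alpha)=\sum_\alpha b(e_\alpha^*A,e_\alpha).
\]
Every vector of $\bN$ lies in some $\bN^{(m)}$, so these sums are finite on each vector. We have
\begin{equation}\label{comm}
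[\widehat A,\partial_v]=-\partial_{Av},\quad [\widehat A,\iota_v]=-\iota_{Av},\quad [\widehat A,x_\phi]=x_{\phi A},\quad[\widehat A,\theta_\phi]=\theta_{\phi A}.
\end{equation}
For $A=t_i^k$ the operator $\widehat A$ is the mode $E(k)$, on the $i$--th factor, of the level zero Heisenberg field $E$ of \cite{AP}. For $A=t_i^{k+1}\frac{d}{dt_i}$ it is the $k$--th mode of the Virasoro field of $M\otimes F$ with central charge zero.

\subsection{Sheaves of coinvariants}
A \emph{family} over $B$ consists of a smooth projective family of connected curves $\cC\to B$, disjoint sections $p_i$ with formal coordinates $t_i$, a line bundle $\cL$ of relative degree $d$, and formal trivializations of $\cL$ along the sections. We get submodules
\[
\Gamma=H^0(\cC\setminus S,\cL)\subset\K,\qquad \Gamma^\perp=H^0(\cC\setminus S,\omega_{\cC/B}\otimes\cL^{-1})\subset\K^*.
\]
By the residue theorem, the operators $\partial_v,\iota_v$ ($v\in\Gamma$) and $x_\phi,\theta_\phi$ ($\phi\in\Gamma^\perp$) span an abelian subalgebra $\fa\subset\fh$. As for Heisenberg and affine vertex algebras (cf. \cite{FB}), the \emph{sheaf of coinvariants} is defined by the generating fields:
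\[
\cV_B=(R\otimes\bN)/\fa(R\otimes\bN).
\]
Its formation commutes with base change. The coinvariants of $F^{\otimes n}$ form a line (cf. the proof of Proposition \ref{direct}). So a fibre of $\cV_B$ is, up to a line, the usual space of $M$--coinvariants of $N_1\otimes\dots\otimes N_n$. Its dual is the usual space of conformal blocks.

Take $m$ so large that Lemma \ref{local} applies and $mn>|d|+2g$. Then $H^1(L(mS))=H^0(L(-mS))=0$ for every line bundle $L$ of degree $d$. By Serre duality and the Riemann--Roch theorem,
\begin{equation}\label{sum}
\Gamma+\K_{-m}=\K,\qquad\Gamma^\perp+\K_m^\perp=\K^*,
\end{equation}
the module $Y=\Gamma\cap\K_{-m}$ is a subbundle of $\K_{-m}/\K_m=R\otimes X$, and $\Gamma^\perp\cap\K_m^\perp$ maps isomorphically onto its annihilator $Y^\perp$. Since $m$ can be taken arbitrarily large, $\Gamma^\perp$ is the full annihilator of $\Gamma$ in $\K^*$.

Choose a complement to $Y$ in $R\otimes X$, and let $Z\subset\K_{-m}$ be its preimage. Then $\K=\Gamma\oplus Z$. Denote by $\pr$ the projection onto $\Gamma$. It is continuous, since $\K_m\subset Z$.

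\begin{lemma}\label{ward}
If $A\Gamma\subset\Gamma$, then $\widehat A$ acts by zero on $\cV_B$.
\end{lemma}

\begin{proof}
Write $A=A'+A''$ with $A'=\pr\circ A$. Then $A'e_\alpha\in\Gamma$. By the second expression in (\ref{order}), each $b(e_\alpha^*,A'e_\alpha)$ has its image in $\fa(R\otimes\bN)$. Next, $A''$ kills $\Gamma$, so $e_\alpha^*A''\in\Gamma^\perp$. By the first expression in (\ref{order}), the same holds for each $b(e_\alpha^*A'',e_\alpha)$.
\end{proof}

Taking $A=1$, we see that $\cV_B=0$ unless $\sum\lambda_i\in\Z$.

Let $\xi$ be a vector field on $B$, acting on $\K$ and $\K^*$ coefficientwise. Lift $\xi$ to a derivation of the line bundle $\cL$ over the affine variety $\cC\setminus S$. In the given coordinates the lift has the form $\xi-A$, where $A$ is a first order differential operator in the $t_i$. In particular,
\begin{equation}\label{lift}
(\xi-A)\Gamma\subset\Gamma .
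\end{equation}
For any continuous $A$ satisfying (\ref{lift}), the relations (\ref{comm}) show that $\xi+\widehat A$ normalizes $\fa$. So it induces an operator $\nabla_\xi$ on $\cV_B$. By Lemma \ref{ward}, this operator does not depend on $A$. With the geometric choice of $A$, we see that $\nabla$ is the usual connection defined by the Heisenberg and Virasoro fields.

\subsection{Realization as a direct image}
We regard $Y$ as the total space of a vector bundle $\pi:Y\to B$. Let $\ev:Y\to X$ be the map which sends a section of $L(mS)$ to its truncated Laurent expansions.

\begin{proposition}\label{direct}
There is an isomorphism of sheaves with connection
\[
\cV_B\cong H^0(\pi_+L\ev^*\cN),
\]
natural in the modules $N_i$. In particular, $\nabla$ is flat and $\cV_B$ is regular holonomic.
\end{proposition}

\begin{proof}
Let $\fh_m\subset\fh$ be spanned by $R$ and by the operators with $v\in\K_{-m}$ and $\phi\in\K_m^\perp$. By Lemma \ref{local}(1) and its evident analogue for $F$, the $\fh$--module $R\otimes\bN$ is induced from the $\fh_m$--module $R\otimes\bN^{(m)}$. By (\ref{sum}) we have $\fa+\fh_m=\fh$, and $\fh/\fh_m$ is a free $R$--module. The PBW theorem now shows that $R\otimes\bN$, as an $\fa$--module, is induced from $\fa\cap\fh_m$. Therefore $\cV_B$ is the quotient of $R\otimes\cN\otimes\ext X^*$ by the images of
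\[
x_\phi,\ \theta_\phi\quad(\phi\in Y^\perp),\qquad \iota_v,\ \partial_v\quad(v\in Y).
\]
The quotient by the $x_\phi$ and $\theta_\phi$ is $\ev^*\cN\otimes\ext Y^*$, the space of relative forms on $Y$ with coefficients in $\ev^*\cN$. The quotient by the $\iota_v$ leaves the forms of top degree. The quotient by the $\partial_v$ is then the top relative de Rham cohomology. By (D2) it equals $H^0(\pi_+\ev^*\cN)=H^0(\pi_+L\ev^*\cN)$.

To compare the connections we make a different choice of $A$. Put $A=0$ on $Z$, and $Av=(1-\pr)(\xi v)$ for $v\in\Gamma$. This map is $R$--linear and continuous, and it satisfies (\ref{lift}). It kills $\K_m$ and takes values in $\K_{-m}$, so it induces an endomorphism $\bar A$ of $R\otimes X$. On $R\otimes\bN^{(m)}$ the operator $\widehat A$ is the Lie derivative along the linear vector field $\bar A$. By (\ref{lift}), the vector field $\xi+\bar A$ on $B\times X$ is tangent to $Y$. Hence $\nabla_\xi$ is the Lie derivative along a lift of $\xi$ to $Y$. The claim follows from (D2).
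\end{proof}

\subsection{The sheaf on the Picard variety}\label{picard}
Now fix $C$, the points $p_i$ and the coordinates $t_i$. Let $P$ be the variety of pairs $(L,\tau)$, where $L$ has degree $d$ and $\tau$ trivializes $L$ over the divisor $2mS$. The group $H$ acts on $P$ by $\tau\mapsto h^{-1}\tau$. The scalars $\C^\times\subset H$ act trivially, and $p:P\to\Pic^d(C)$ is a torsor under a connected subgroup complementary to them. The bundle $\pi:Y\to P$ with fibres $H^0(L(mS))$ and the map $\ev:Y\to X$ are defined globally and are $H$--equivariant.

Over an affine open set $B\subset P$ we can extend $\tau$ to a formal trivialization and form $\cV_B$. Two extensions differ by $e^f$ with $f\in\K_{2m}$. The two sheaves are identified by $\exp(\pm\widehat f)$, which is the identity on $\bN^{(m)}$. By Proposition \ref{direct}, the sheaves $\cV_B$ therefore glue to the $D$--module $\cV=H^0(\pi_+L\ev^*\cN)$ on $P$.

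Let $\chi$ be a holonomy, and pull $\cK_\chi$ back from $J^d$ to $P$. By Subsection \ref{cft}, rotating $\tau_i$ once gives $\cK_\chi$ the monodromy $e^{-2\pi i\lambda_i}$. So $\cK_\chi$ is $(-\lambda)$--equivariant. It follows that $\ev^*\cN\otimes\pi^*\cK_\chi$ and $\cV\otimes\cK_\chi$ are $H$--equivariant, and (D3) allows the following definition.

\begin{definition}
$\cV^d_\chi$ is the $D$--module on $\Pic^d(C)$ with $p^*\cV^d_\chi=\cV\otimes\cK_\chi$.
\end{definition}

It does not depend on $m$, since the sheaves $\cV_B$ and their identifications do not.

\section{Symmetric powers of the curve and their $D$--modules}

In this section we transfer the problem from $\Pic^d(C)$ to a symmetric power of $C$, where it becomes exact in the modules.

\subsection{Construction of $D$--modules from weight modules}
Let $Y^\times\subset Y$ be the complement of the zero section, and put $e=d+mn$. Sending a section of $L(mS)$ to its divisor gives an $H$--torsor
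\[
q:Y^\times\to C^{(e)}.
\]
Indeed, a non-zero section with divisor $D$ identifies $L(mS)$ with $\cO(D)$, and only the choice of $\tau$ remains.

\begin{lemma}\label{smooth}
The map $\ev:Y^\times\to X$ is smooth.
\end{lemma}

\begin{proof}
Multiplication by $t_i^m$ identifies $X$ with $\bigoplus_i\C[[t_i]]/(t_i^{2m})$. Then $\ev(D,\tau)=(f_i)_i$, where $f_i$ is a local equation of $D$ at $p_i$. The differential maps the tangent space of the $H$--orbit onto the sum of the ideals $(f_i)$. Modulo this sum, it is the restriction map from $T_DC^{(e)}=H^0(\cO_D(D))$ to $\bigoplus_i\C[[t_i]]/(f_i,t_i^{2m})$, which is surjective.
\end{proof}

For any $\lambda$--equivariant module $\cN$ on $X$, define a $D$--module $\cS_\chi(\cN)$ on $C^{(e)}$ by
\[
q^*\cS_\chi(\cN)=(\ev^*\cN\otimes\pi^*\cK_\chi)|_{Y^\times}.
\]
By Lemma \ref{smooth}, (D1) and (D3), the functor $\cS_\chi$ is exact and
\begin{equation}\label{dual}
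\DD\,\cS_\chi(\cN)\cong\cS_{\chi^{-1}}(\DD\cN).
\end{equation}

\begin{lemma}\label{standard}
Assume that $N_i=\rho_{\ell_i}(\UU{\lambda_i})$ is standard for $p_i\in S_0$, and that $N_i=\rho_{\ell_i}(M)$ for $p_i\notin S_0$. Put $d'=d+\sum\ell_i$ and
\[
j:(C\setminus S_0)^{(d')}\to C^{(e)},\qquad j(D)=D+\sum_i(m-\ell_i)p_i .
\]
Then $\cS_\chi(\cN)\cong j_+\chi^{(d')}$. For $d'<0$ it is zero.
\end{lemma}

\begin{proof}
By Lemma \ref{local}(2), $\cN$ is the direct image of a rank one connection on a locally closed subset $X^\circ\subset X$. This subset consists of the tuples with a pole of order at most $\ell_i$ at each $p_i$, and of order exactly $\ell_i$ for $p_i\in S_0$. Its preimage in $Y^\times$ is the preimage under $q$ of the image of $j$. By smooth base change, $\cS_\chi(\cN)=j_+\mathcal E$ for a rank one connection $\mathcal E$.

Over the dense open set $(C^\circ)^{(d')}$ the torsor $q$ has a section, obtained by choosing $\tau$ so that $\ev=(t_i^{-\ell_i})_i$. Along this section $\ev$ is constant, and the map to $J^d$ is a translate of $\aj$. Hence $\mathcal E\cong\chi^{(d')}$ on this open set, and therefore everywhere.
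\end{proof}

\begin{lemma}\label{affine}
Assume that some $N_i$ is tilting. Then:
\begin{itemize}
\item[(1)] The derived fibres of $\cN$ and $\DD\cN$ at $0\in X$ vanish.
\item[(2)] Both $\cS_\chi(\cN)$ and its dual have filtrations whose quotients are direct images of connections on affine varieties.
\end{itemize}
\end{lemma}

\begin{proof}
Use a standard filtration of $N_i$ and composition series of the other modules. This filters $\cN$ by modules as in Lemma \ref{standard} with $p_i\in S_0$. By Lemma \ref{local}(2), a costandard filtration of $N_i$ gives a filtration of $\DD\cN$ of the same kind. On each quotient the coordinate $x_{-\ell_i}$ of the $i$--th factor acts invertibly, which proves (1). The variety $(C\setminus S_0)^{(d')}$ is affine when $S_0\neq\emptyset$. So (2) follows from Lemma \ref{standard} and (\ref{dual}).
\end{proof}

\subsection{Comparison with the sheaf of coinvariants}
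Let $u:C^{(e)}\to\Pic^d(C)$ be the proper map $D\mapsto\cO(D-mS)$.

\begin{proposition}\label{radon}
\leavevmode
\begin{itemize}
\item[(1)] If some $N_i$ is tilting, then $u_+\cS_\chi(\cN)$ is concentrated in degree zero and is isomorphic to $\cV^d_\chi$.
\item[(2)] For all admissible data there are natural isomorphisms
\[
\HH^k(\Pic^d(C),\cV^d_\chi)\cong\HH^k(C^{(e)},\cS_\chi(\cN))\qquad(k\in\Z).
\]
\end{itemize}
\end{proposition}

\begin{proof}
If some $N_i$ is tilting, call a $D$--module on $P$ \emph{negligible} only when it is zero. Otherwise all $\lambda_i$ are integers and $\chi$ is non-trivial. In that case call a module negligible if all its composition factors are isomorphic to $\cK_\chi$. Here $\cK_\chi$ is the pull-back of a non-trivial rank one local system on the compact torus $\Pic^d(C)$, and such a local system has no cohomology. In both cases the negligible modules form a Serre subcategory. By (D3), a module on $\Pic^d(C)$ with negligible pull-back has no de Rham cohomology.

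Let $\pi^\times$ be the restriction of $\pi$ to $Y^\times$, and put
\[
\cT=(\pi_+L\ev^*\cN)\otimes\cK_\chi,\qquad \cT^\times=(\pi^\times_+\ev^*\cN)\otimes\cK_\chi,\qquad \cG=u_+\cS_\chi(\cN).
\]
By (D2) we have $H^k\cT=0$ for $k>0$, and by definition $H^0\cT=p^*\cV^d_\chi$.

The cone of the restriction map $\cT\to\cT^\times$ comes from the zero section, on which $\ev$ is constant and equal to $0$. Up to a shift, it is $\cK_\chi$ tensored with the derived fibre of $\cN$ at $0$. Its cohomology is negligible; in the tilting case this is Lemma \ref{affine}(1). Thus $H^k\cT^\times$ is negligible for $k>0$, and the map $p^*\cV^d_\chi\to H^0\cT^\times$ has negligible kernel and cokernel.

The map $\pi^\times$ factors as
\[
Y^\times\longrightarrow \mathbb P(Y)=P\times_{\Pic^d(C)}C^{(e)}\longrightarrow P,
\]
where the first arrow is a $\C^\times$--torsor. The direct image of $\cO$ along such a torsor has cohomology $\cO$ in degrees $-1$ and $0$, and no other cohomology. The projection formula and base change therefore give a distinguished triangle $p^*\cG[1]\to\cT^\times\to p^*\cG$. We get exact sequences
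\begin{equation}\label{gysin}
p^*H^{k+1}\cG\to H^k\cT^\times\to p^*H^k\cG\to p^*H^{k+2}\cG .
\end{equation}
By descending induction on $k$, the module $p^*H^k\cG$ is negligible for all $k\ge1$.

This argument applies equally to $\DD\cN$ and $\chi^{-1}$. Since $u$ is proper, (\ref{dual}) shows that $p^*H^k\cG$ is also negligible for $k\le-1$. Now (\ref{gysin}) with $k=0$ shows that the composite
\[
p^*\cV^d_\chi\to H^0\cT^\times\to p^*H^0\cG
\]
has negligible kernel and cokernel. By (D3) it is the pull-back of a map $\cV^d_\chi\to H^0\cG$. In the tilting case this proves (1). In both cases we obtain
\[
\HH^k(\Pic^d(C),\cV^d_\chi)\cong\HH^k(\Pic^d(C),H^0\cG)\cong\HH^k(\Pic^d(C),\cG)=\HH^k(C^{(e)},\cS_\chi(\cN)).
\]
The proof follows.
\end{proof}

\section{The calculation of the Verlinde numbers}

In this section we finish the proofs of the theorems stated in the Introduction.

\subsection{The Verlinde formula}

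\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{radon}(2), it suffices to study the groups $\HH^k=\HH^k(C^{(e)},\cS_\chi(\cN))$. The functor $\cS_\chi$ is exact. So a short exact sequence in any one of the modules $N_i$ gives a long exact sequence of these groups.

Assume that $\chi$ is non-trivial. If all $N_i$ are irreducible, Lemma \ref{standard} and (\ref{wedge}) show that $\HH^k=0$ for $k\ne0$. The same then holds for arbitrary $N_i$, by induction on their lengths.

Assume next that some $N_i$ is tilting. Lemma \ref{affine}(2) and (D2) give $\HH^k=0$ for $k>0$. The same vanishing for the dual of $\cS_\chi(\cN)$ gives $\HH^k=0$ for $k<0$, because $C^{(e)}$ is projective.

This proves the vanishing statement, and exactness follows from the long exact sequence. It also shows that $\dim\B^d=\sum_k(-1)^k\dim\HH^k$. This Euler characteristic is defined and additive for all data, admissible or not. For irreducible modules, Lemma \ref{standard} and (\ref{euler}) show that its generating function is
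\[
y^{-\sum\ell_i}(1+y)^{2g-2+|S_0|}=(1+y)^{2g-2}\prod_i[N_i](y).
\]
Formula (\ref{verlinde}) follows by additivity.
\end{proof}

\begin{remark}\label{three}
Take $g=0$, $d=0$ and the three irreducible modules $\rho_{\ell_1}(\UU\lambda)$, $\rho_{\ell_2}(\UU\mu)$, $\rho_{-\ell_3}(\UU{-\lambda-\mu})$. The last one is the contragredient of $\rho_{\ell_3}(\UU{\lambda+\mu})$. The right side of (\ref{verlinde}) is $y^{\ell_3-\ell_1-\ell_2}(1+y)$. Its constant term is $1$ for $\ell_3=\ell_1+\ell_2$ and for $\ell_3=\ell_1+\ell_2-1$, and it is $0$ otherwise. These are the fusion coefficients of \cite[Theorem 1.1]{AP}.
\end{remark}

\subsection{Factorization and the mapping class group}

\begin{proof}[Proof of Theorem \ref{exterior}]
Assertion (1) follows from Proposition \ref{radon}(2), Lemma \ref{standard} and (\ref{wedge}).

For (2), let $\cC\to T$ be a family of pointed curves with formal coordinates over a smooth affine variety $T$. The varieties $P$, $Y$, $C^{(e)}$ and $\Pic^d$ have relative versions over $T$. Proposition \ref{direct} was proved for arbitrary families. So it identifies the sheaf of coinvariants on the relative $P$, including its connection in the directions of $T$, with $H^0(\pi_+L\ev^*\cN)$. The map $\ev$ is smooth on $Y^\times$, because it is smooth on each fibre over $T$.

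Apply the de Rham functor, and restrict to a contractible analytic open set $T_0\subset T$. Over $T_0$ the local systems $\chi$ and $\cK_\chi$ extend uniquely. The definition of $\cV^d_\chi$ and the proofs of Lemma \ref{standard} and Proposition \ref{radon}(1) now apply to perverse sheaves over $T_0$. Indeed, they use only descent, base change, duality and the vanishing (D2) for $\pi$. The last of these is applied to algebraic $D$--modules, before tensoring with $\cK_\chi$.

We conclude that $\cV^d_\chi$ is the direct image of $\chi^{(d)}$ from the relative symmetric power of $\cC\setminus S$. This symmetric power is a topologically trivial fibration over $T_0$. By (\ref{wedge}), the direct image of $\cV^d_\chi$ to $T_0$ is the $d$--th exterior power of the local system with fibres $H^1(C^\circ,\chi)$. The isomorphism is natural in $\chi$, so it is compatible with changing $T_0$.
\end{proof}

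In the next two corollaries, $N_i=\UU{\lambda_i}$ with $\lambda_i\notin\Z$, and $\B=\bigoplus_d\B^d$. For a disconnected curve, $\B$ means the graded tensor product over the components.

\begin{corollary}\label{factorization}
Let $\gamma\subset C^\circ$ be a simple closed curve along which $\chi$ has monodromy $e^{-2\pi i\nu}\neq1$. Let $C'$ be a curve with marked points $S\cup\{p',p''\}$, whose punctured surface is identified with $C^\circ\setminus\gamma$. Attach $\UU\nu$ and $\UU{-\nu}$ to the new points, in accordance with the monodromy of $\chi$. Then there is an isomorphism of graded spaces $\B(C)\cong\B(C')$, induced by restriction of cohomology classes.
\end{corollary}

\begin{proof}
An annulus around $\gamma$ has no cohomology with coefficients in $\chi$. By the Mayer--Vietoris sequence, $H^1(C^\circ,\chi)\to H^1(C^\circ\setminus\gamma,\chi)$ is an isomorphism. Now apply Theorem \ref{exterior}(1).
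\end{proof}

\begin{corollary}\label{torsion}
Let $\varphi$ be a mapping class of the surface of genus $g$ with $n$ boundary components, and fix an isomorphism $\varphi^*\chi\cong\chi$. Then the monodromy of $\varphi$ on $\B^d$ is the $d$--th exterior power of its action on $H^1(C^\circ,\chi)$, and
\[
\sum_d(-y)^d\,\Tr(\varphi\mid\B^d)=\det\big(1-y\varphi\mid H^1(C^\circ,\chi)\big).
\]
\end{corollary}

\begin{proof}
This mapping class group is the fundamental group of the moduli space of curves with $n$ marked points and non-zero tangent vectors. So $\varphi$ is represented by a loop in an affine open subset $T$ of that space. Over $T$ the tangent vectors extend to formal coordinates. Apply Theorem \ref{exterior}(2) along the loop.
\end{proof}

By \cite{Mi}, this determinant is the twisted Reidemeister torsion of the mapping torus of $\varphi$, up to the usual conventions. For $g=0$, the action on $\B^1$ is the Burau--Gassner representation.

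\subsection{The formula in higher rank}
We write $\Eu$ for the topological Euler characteristic.

\begin{lemma}\label{chern}
Let $S_1,\dots,S_r$ be subsets of $S$, with $|S_j|=n_j$. Let $\Phi_{\bd}$ be a general fibre of the composite of $\prod_j(C\setminus S_j)^{(d_j)}\to\prod_j\Pic^{d_j}(C)$ with $Q$. Then
\[
\sum_{\bd}(-1)^{|\bd|-sg}\Eu(\Phi_{\bd})\,y^{\bd}
=\det\Big(Q\,\diag\Big(\frac{y_j}{(1+y_j)^2}\Big)Q^{T}\Big)^{g}\prod_j(1+y_j)^{2g-2+n_j}.
\]
\end{lemma}

\begin{proof}
We use the following results of \cite{Ma}. Let $\eta\in H^2(C^{(d)})$ be the class of the divisor $\{D\ni p_1\}$. Let $\zeta_a,\zeta'_a$ ($1\le a\le g$) be the pull-backs of a symplectic basis of $H^1(\Pic^d(C))$, and put $\sigma_a=\zeta_a\zeta_a'$. Then
\[
c(TC^{(d)})=(1+\eta)^{d-2g+1}\prod_{a=1}^g(1+\eta-\sigma_a),\qquad \int\eta^{d-|I|}\prod_{a\in I}\sigma_a=1\quad(|I|\le d).
\]
A monomial which contains exactly one of $\zeta_a,\zeta'_a$, for some $a$, has integral zero.

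The divisors meeting a given set of $n'$ points form a simple normal crossing divisor in $C^{(d)}$, with $n'$ components of class $\eta$. So the logarithmic tangent bundle has total Chern class $c_{\log}=c(TC^{(d)})(1+\eta)^{-n'}$. Let $|I|=k$ and $\sigma_I=\prod_{a\in I}\sigma_a$. In $\int\sigma_Ic_{\log}$ we may replace $\sigma_a$ in $c_{\log}$ by $0$ for $a\in I$, and by $\eta$ for $a\notin I$. For $d\ge k$ this gives
\[
\int\sigma_I\,c_{\log}=\binom{d-2g+1+k-n'}{d-k}=(-1)^{d-k}\binom{2g-2+n'-2k}{d-k},
\]
and for $d<k$ the integral is zero. Therefore
\begin{equation}\label{onefactor}
\sum_d(-1)^{d-k}y^d\int_{C^{(d)}}\sigma_I\,c_{\log}=\Big(\frac{y}{(1+y)^2}\Big)^k(1+y)^{2g-2+n'}.
\end{equation}

By generic smoothness, the general fibre in $\prod_jC^{(d_j)}$ is smooth, has trivial normal bundle, and is transverse to all strata of the boundary. By the logarithmic Gauss--Bonnet formula, $\Eu(\Phi_{\bd})$ is the integral of $\prod_jc^{(j)}_{\log}$ against the pull-back of the class of a point. This also holds when the fibre is empty. The pull-back is
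\[
\prod_{a=1}^g\prod_{b=1}^s\Big(\sum_jQ_{bj}\zeta_a^{(j)}\Big)\Big(\sum_jQ_{bj}\zeta_a'^{(j)}\Big).
\]
Terms with an unpaired $\zeta_a^{(j)}$ or $\zeta_a'^{(j)}$ contribute zero. The remaining terms add up to
\[
\prod_{a=1}^g\ \sum_{|G|=s}(\det Q_G)^2\prod_{j\in G}\sigma_a^{(j)},
\]
where $Q_G$ is the submatrix formed by the columns in $G\subset\{1,\dots,r\}$. By (\ref{onefactor}), each $\sigma_a^{(j)}$ contributes the factor $y_j/(1+y_j)^2$, and the total sign is $(-1)^{|\bd|-sg}$. The Cauchy--Binet formula completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Let $\cN_j=\boxtimes_iN_{ij}^{(m)}$ and $\cS=\boxtimes_j\cS_{\chi_j}(\cN_j)$. By Proposition \ref{radon}(1), $Q_+\cV^{\bd}$ is the direct image of $\cS$ under a proper map. By Lemma \ref{affine}(2), both $\cS$ and $\DD\cS$ are filtered by direct images of connections on affine varieties. A morphism from an affine variety to a projective variety is affine. So (D2) and duality show that $Q_+\cV^{\bd}$ is concentrated in degree zero.

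Hence $R_{\bd}$ is the alternating sum of the generic ranks of the cohomology modules of the direct image of $\cS$. This sum is defined and additive for arbitrary $N_{ij}$, so we may compute it for irreducible ones. By Lemma \ref{standard} and base change, it is then $(-1)^{|\bd'|-sg}\Eu(\Phi_{\bd'})$. Here $d'_j=d_j+\sum_i\ell_{ij}$, and $S_j$ is the set of points $p_i$ with $\lambda_{ij}\notin\Z$. The formula follows from Lemma \ref{chern}.
\end{proof}

\subsection{Conformal blocks for a fixed line bundle}
Taking $r=1$ and $Q=(1)$ in Theorem \ref{higher}, we get:

\begin{corollary}
Assume that $\sum\lambda_i\in\Z$ and that some $N_i$ is tilting. For a general line bundle of degree $d$, the dimension of the usual space of conformal blocks is the coefficient of $y^d$ in
\[
y^g(1+y)^{-2}\prod_i[N_i](y).
\]
For $N_i=\UU{\lambda_i}$ with $\lambda_i\notin\Z$, it equals $\binom{n-2}{d-g}$.
\end{corollary}

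For standard modules we can describe the coinvariants at every line bundle.

\begin{proposition}\label{fibre}
Let $N_i=\rho_{\ell_i}(\UU{\lambda_i})$, let $L$ be any line bundle, and put $L'=L(\sum\ell_ip_i)$. If $H^1(L')\ne0$, the space of coinvariants at $L$ is zero. Otherwise it is isomorphic to the top de Rham cohomology of the hyperplane complement
\[
\Omega=\{v\in H^0(L')\mid v(p_i)\neq0\ \text{ for all } i\}
\]
with coefficients in the connection $\mathcal E=\prod_iv(p_i)^{\lambda_i}\,\cO$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{direct} with $B$ a point. With $X^\circ$ as in the proof of Lemma \ref{standard}, we have $Y\cap X^\circ=\Omega$. If $\Omega$ is empty, then $L\ev^*\cN=0$. Otherwise (D1) shows that $L\ev^*\cN$ is the direct image of $\mathcal E$, shifted by
\[
(\dim X-\dim X^\circ)-(\dim Y-\dim\Omega)=h^1(L').
\]
The equality follows from the Riemann--Roch theorem. So the space of coinvariants is $\HH^{h^1(L')}(\Omega,\mathcal E)$. Since $\Omega$ is affine, it vanishes when $h^1(L')>0$.
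\end{proof}

\begin{remark}
Let $g\ge1$, $d=0$ and $N_i=\UU{\lambda_i}$, with $\lambda_i\notin\Z$ and $\sum\lambda_i\in\Z$. By Proposition \ref{fibre}, every fibre of $\cV^0_\chi$ is zero. Nevertheless, Proposition \ref{radon}(1) and Lemma \ref{standard} show that $\cV^0_\chi$ is the delta module at the trivial bundle, so $\dim\B^0=1$. This agrees with the delta functions in the characters computed in \cite{RW}.
\end{remark}

\end{document}
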